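\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Biconservative hypersurfaces with constant scalar curvature]
{A short proof of the classification of biconservative hypersurfaces
with constant scalar curvature in $N^4(c)$ and $N^5(c)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fu, Hong, Yang and Zhan proved that a biconservative hypersurface
with constant scalar curvature in a space form of dimension four or
five has constant mean curvature, apart from a family of rotational
examples in dimension five. We give a short, self-contained proof of
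their results. In place of the successive elimination of higher
derivatives, we compare the first terms of a few expansions at
infinity. All the computations are done by hand, and the sign of the
ambient curvature plays no role.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds, with tension field
$\tau(\phi)$, is \emph{biharmonic} when it is critical for the
bienergy $\frac12\int|\tau(\phi)|^2$ considered by Eells and Lemaire
\cite{EL}. For an isometric immersion, the Euler--Lagrange equation
has a tangential part and a normal part. Following Caddeo, Montaldo,
Oniciuc and Piu \cite{CMOP}, the immersion is called
\emph{biconservative} when the tangential part holds. For a
hypersurface $M^n$ of a space form $N^{n+1}(c)$, with shape operator
$A$ and mean curvature $H=\frac1n\trace A$, this condition reads
\begin{equation}\label{bicons}
A\grad H=-\frac n2H\grad H .
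\end{equation}
We refer to the survey \cite{FO} for the development of the subject,
and to \cite{BSV,MORS} for recent constructions of examples.

Every hypersurface of constant mean curvature (CMC) satisfies
\eqref{bicons}. CMC hypersurfaces whose scalar curvature $R$ is also
constant have long been studied in connection with Chern's
conjecture. For instance, Chang \cite{Chang} proved that the closed
ones in $\mathbb S^4$ are isoparametric. The corresponding question
for the larger class was raised in \cite{FO}.

\medskip
\noindent{\bf Problem} (Fetcu--Oniciuc). Which biconservative
hypersurfaces of $N^{n+1}(c)$ have constant scalar curvature?
\medskip

Fu, Hong, Yang and Zhan \cite{FHYZ} answered it for $n=3$ and $n=4$,
and our aim is to prove their two theorems more simply. Hypersurfaces
are connected, oriented and immersed, and need not be complete. As
usual, $N^{n+1}(c)$ is the complete simply connected model.

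\begin{theorem}[\cite{FHYZ}]\label{T1}
If $M^3\to N^4(c)$ is biconservative and $R$ is constant, then $H$ is
constant.
\end{theorem}

Together with Chang's theorem, this has the following consequence.

\begin{corollary}[\cite{FHYZ}]
If $M^3\to\mathbb S^4$ is closed and biconservative and $R$ is
constant, then $M^3$ is isoparametric.
\end{corollary}

In the next dimension there are exceptions.

\begin{theorem}[\cite{FHYZ}]\label{T2}
Let $M^4\to N^5(c)$ be biconservative, with $R$ constant and $H$
nonconstant. Then $R=12c$, the function $H$ has no zeros, the
principal curvatures at every point are $-2H,2H,2H,2H$, and $M^4$ is
contained in a rotational hypersurface.
\end{theorem}

The only earlier proof known to us is that of \cite{FHYZ}, which
follows the elimination method of \cite{FHZ}. In the arXiv version,
the case $n=4$ involves derivatives of $H$ up to order five and
polynomials with dozens of terms, and the last eliminations are
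described without being displayed.

Our proof uses $\lambda=-nH/2$ as the parameter on a gradient line of
$H$. Each nonconstant principal curvature transverse to the line
gives a formula for $|\grad\lambda|^2$, and these formulas must
agree. When the principal curvatures are algebraic functions of
$\lambda$, we can test the agreement at $\lambda=\infty$
(Lemma \ref{key}). Theorem \ref{T1} follows at once. For $n=4$ and
$R\ne12c$, the principal curvatures depend on $\lambda$ and on one
angle. A second expansion at infinity shows that this angle is locally
constant on the level sets of $H$. The Gauss equation of the level
sets then makes the principal curvatures algebraic in $\lambda$, and
Lemma \ref{key} applies again.

\begin{remark}
Several ingredients come from earlier work; we reprove those we need.
The system \eqref{ode} is standard \cite{KU,FH}. Formula
\eqref{cartan} is the computation behind Cartan's identity
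\cite{Cartan}. This formula, the two cases in Lemma \ref{algebraic}
and the affine relation in the second case all occur in
\cite{FHYZ}; see also \cite{FH}. The conclusion of Lemma \ref{level}
is reached by elimination in \cite{FHYZ}, and Bibi, Soret and Ville
\cite{BSV} obtain it for $c=0$ with no assumption on $R$.
\end{remark}

\begin{remark}
Solutions of \eqref{ode} are continued beyond the given hypersurface
in the recent papers on biharmonic hypersurfaces by Wang \cite{Wang}
and by Fu, Hong and Yang \cite{FHY}, who also credit a preprint of
Abraham. The case $i=j$ of \eqref{K} appears in \cite{FHY}. Those
papers continue in real arc length and use the normal part of the
biharmonic equation. Here that equation is unavailable; we continue in
the complex variable $\lambda$ and use the classical comparison of
Puiseux expansions.
\end{remark}

Section 2 contains the structure equations and Lemma \ref{key}.
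Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and
Section 5 treats the converse of Theorem \ref{T2}.

\section{Preliminaries}

Let $M^n\to N^{n+1}(c)$ be biconservative, with $R$ constant and $H$
nonconstant. Put
\[
\lambda=-\frac n2H,\qquad \kappa=n(n-1)c-R,\qquad
U=\{\grad\lambda\ne0\}.
\]
On the nonempty open set $U$, the field
$e_0=\grad\lambda/|\grad\lambda|$ satisfies $Ae_0=\lambda e_0$. Let
$\mu_1,\dots,\mu_{n-1}$ be the remaining principal curvatures. Since
$\trace A=-2\lambda$ and $R=n(n-1)c+(\trace A)^2-\trace A^2$, we have
\begin{equation}\label{sums}
\sum_i\mu_i=-3\lambda,\qquad \sum_i\mu_i^2=3\lambda^2+\kappa .
\end{equation}
The indices $i,j,k$ always lie in $\{1,\dots,n-1\}$.

An \emph{adapted domain} is a connected open subset of $U$ on which
the number of distinct principal curvatures is constant and $e_0$ is
part of a smooth orthonormal frame with $Ae_i=\mu_ie_i$. Adapted
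domains cover a dense subset of $U$. On each of them, two principal
curvatures agree either everywhere or nowhere. We write $f'=e_0(f)$,
so that $\lambda'=|\grad\lambda|>0$, while $e_i(\lambda)=0$.

\begin{lemma}\label{structure}
On an adapted domain, $\mu_i\ne\lambda$ and $e_i(\lambda')=0$.
Moreover $\nabla_{e_i}e_0=-w_ie_i$, where the functions $w_i$ satisfy
\begin{gather}
\mu_i'=(\mu_i-\lambda)w_i,\qquad w_i'=w_i^2+\lambda\mu_i+c,
\label{ode}\\
(\mu_i-\mu_j)\,e_i(w_j)=(w_i-w_j)\,e_i(\mu_j).\label{tang}
\end{gather}
\end{lemma}

\begin{proof}
Set $\mu_0=\lambda$ and
$\omega_{ab}^d=\langle\nabla_{e_a}e_b,e_d\rangle$ for
$0\le a,b,d\le n-1$. By the Codazzi equation,
\begin{equation}\label{codazzi}
h_{abd}:=\langle(\nabla_{e_a}A)e_b,e_d\rangle
=e_a(\mu_b)\delta_{bd}+(\mu_b-\mu_d)\omega_{ab}^d
\end{equation}
is symmetric in its three indices. With $w_i=-\omega_{i0}^i$, the
identity $h_{0ii}=h_{i0i}$ is the first equation of \eqref{ode}. It
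excludes $\mu_i\equiv\lambda$, because $\lambda'>0$.

For $i\ne j$ we have $\omega_{i0}^j=\omega_{j0}^i$, since $e_i$ and
$e_j$ are tangent to the level sets of $\lambda$. This coefficient is
zero: use $h_{i0j}=h_{j0i}$ if $\mu_i\ne\mu_j$, and $h_{i0j}=h_{0ij}$
if $\mu_i=\mu_j$. Next, $h_{00i}=h_{i00}=0$ gives
$\nabla_{e_0}e_0=0$. Hence $[e_i,e_0]\perp e_0$, and
$e_i(\lambda')=[e_i,e_0]\lambda=0$.

Thus $W=-\nabla e_0$ is diagonal, with eigenvalues $w_0=0$ and $w_i$.
For $a\ne j$, the curvature tensor $\mathcal R$ of $M$ satisfies
\[
\langle\mathcal R(e_j,e_a)e_0,e_j\rangle
=\langle(\nabla_{e_a}W)e_j-(\nabla_{e_j}W)e_a,e_j\rangle
=e_a(w_j)-(w_a-w_j)\omega_{ja}^j .
\]
By the Gauss equation the left side is $c+\lambda\mu_j$ for $a=0$,
which completes \eqref{ode}. For $a=i$ it is zero, and comparison with
$e_i(\mu_j)=h_{jij}=(\mu_i-\mu_j)\omega_{ji}^j$ gives \eqref{tang}.
\end{proof}

Define $K_{ij}=c+\mu_i\mu_j+w_iw_j$ and $E_i=K_{ii}$. For $i\ne j$,
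$K_{ij}$ is the sectional curvature of a level set of $\lambda$ on the
plane $e_i\wedge e_j$. For all $i,j$, equations \eqref{ode} give
\begin{equation}\label{K}
K_{ij}'=(w_i+w_j)K_{ij}.
\end{equation}
A \emph{gradient line} is an integral curve of $e_0$ in an adapted
domain. We parametrize it by $\lambda$ and denote $d/d\lambda$ by a
dot. Then $w_i=\lambda'\dot\mu_i/(\mu_i-\lambda)$, so
\begin{equation}\label{E}
\dot E_i=\frac{2\dot\mu_i}{\mu_i-\lambda}E_i,\qquad
\lambda'^2\dot\mu_i^2=(\mu_i-\lambda)^2(E_i-c-\mu_i^2).
\end{equation}

Suppose that the $\mu_i$ are algebraic functions of $\lambda$ on some
gradient line. Starting from a generic point, continue them
analytically along a path in $\mathbb C$ that ends with a ray
$[\lambda_*,+\infty)$ and avoids the finitely many singularities and
zeros of the algebraic functions $\mu_i-\lambda$. We call the result a
\emph{continuation to infinity}. Far out on the ray, each $\mu_i$ is a
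convergent Puiseux series in $1/\lambda$, so its expansion may be
differentiated term by term. Only the functions are continued, not the
hypersurface, and they may take complex values. We write $f\sim g$ if
$f/g\to1$ as $\lambda\to+\infty$, and we put
$\zeta=(-1+\sqrt{-3})/2$.

\begin{lemma}\label{key}
No continuation to infinity satisfies either of the following:
\begin{enumerate}
\item[(i)] $\mu_j+\lambda\sim\zeta^j\lambda$ for $j=1,2$;
\item[(ii)] $\mu_j+\lambda\sim\zeta^jb\,\lambda^{1/3}$ for $j=1,2$,
where $b\ne0$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) or (ii). The first equation of \eqref{E} is linear, so
$E_1$ and $E_2$ continue along the same path. By the second equation,
the two functions
\[
\Phi_j=\frac{(\mu_j-\lambda)^2(E_j-c-\mu_j^2)}{\dot\mu_j^2},
\qquad j=1,2,
\]
agree on the gradient line, and therefore on the ray. There
$\mu_j\sim a_j\lambda$, with $a_j=\zeta^j-1$ in case (i) and $a_j=-1$
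in case (ii). Hence, for some $\delta>0$,
\[
\dot E_j=\Big(\frac{2a_j}{a_j-1}\,\lambda^{-1}
+O(\lambda^{-1-\delta})\Big)E_j .
\]

In case (i), the real part of $2a_j/(a_j-1)$ is $9/7$. So
$E_j=O(\lambda^{9/7})=o(\mu_j^2)$ and
$\Phi_j\sim-(\zeta^j-2)^2\lambda^4$. This contradicts $\Phi_1=\Phi_2$,
because $(\zeta-2)^2\ne(\zeta^2-2)^2$.

In case (ii), $E_j=O(\lambda)$, so $(E_j-c)/\mu_j^2=O(\lambda^{-1})$.
Put $\varepsilon_j=\zeta^jb\lambda^{-2/3}$. Up to factors
$1+o(\lambda^{-2/3})$, the functions $\mu_j$, $\mu_j-\lambda$ and
$\dot\mu_j$ equal $-\lambda(1-\varepsilon_j)$,
$-2\lambda(1-\frac12\varepsilon_j)$ and $-(1-\frac13\varepsilon_j)$.
Thus
\[
\Phi_j=-4\lambda^4\big(1-\tfrac73\zeta^jb\lambda^{-2/3}
+o(\lambda^{-2/3})\big),
\]
and again $\Phi_1\ne\Phi_2$.
\end{proof}

\section{Biconservative hypersurfaces in $N^4(c)$}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $H$ is nonconstant. By \eqref{sums}, the functions
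$\mu_1+\lambda$ and $\mu_2+\lambda$ are the two roots of
\[
x^2+\lambda x+\lambda^2=\kappa/2 .
\]
They are therefore algebraic in $\lambda$. In a continuation to
infinity they are asymptotic, in some order, to $\zeta\lambda$ and
$\zeta^2\lambda$. Lemma \ref{key}(i) rules this out.
\end{proof}

\section{Biconservative hypersurfaces in $N^5(c)$}

Let $n=4$ and put $x_i=\mu_i+\lambda$. On $U$, equations \eqref{sums}
become
\begin{equation}\label{circle}
x_1+x_2+x_3=0,\qquad x_1^2+x_2^2+x_3^2=\kappa=12c-R .
\end{equation}
The main point is to prove that $\kappa=0$. \emph{In the next three
lemmas we assume that $\kappa>0$ and work on an adapted domain.} Since
$c$ is arbitrary, we may rescale the ambient metric so that
$\kappa=6$. After shrinking the domain, there is a smooth function
$\theta$ with
\[
x_1=2\cos\theta,\qquad x_2=2\cos(\theta+\tfrac{2\pi}3),\qquad
x_3=2\cos(\theta-\tfrac{2\pi}3).
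\]
Writing $\rho=\cos3\theta$, we have
\begin{equation}\label{cubic}
\prod_i(t-x_i)=t^3-3t-2\rho,\qquad \sum_ix_i^3=6\rho,\qquad
\sum_ix_i^4=18 .
\end{equation}
The first equation of \eqref{ode} now reads
\begin{equation}\label{xode}
x_i'=\lambda'-(2\lambda-x_i)w_i,\qquad\text{with } x_i\ne2\lambda .
\end{equation}

\begin{lemma}\label{distinct}
The functions $x_1,x_2,x_3$ are pairwise distinct; equivalently,
$\sin3\theta\ne0$.
\end{lemma}

\begin{proof}
Otherwise two of them agree identically. By \eqref{circle}, the $x_i$
are then constants, not all equal. On a gradient line, \eqref{E} gives
$E_i=C_i(2\lambda-x_i)$ with constants $C_i$, and
\[
\lambda'^2=(2\lambda-x_i)^2
\big(C_i(2\lambda-x_i)-c-(\lambda-x_i)^2\big),\qquad i=1,2,3 .
\]
So $\lambda'^2$ is a quartic polynomial in $\lambda$ with leading
coefficient $-4$ and two distinct real double roots. Such a polynomial
is nowhere positive, whereas $\lambda'>0$.
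\end{proof}

\begin{lemma}\label{level}
We have $e_i(\theta)=0$, and hence $e_i(\mu_j)=0$, for all $i,j$.
\end{lemma}

\begin{proof}
If not, we may permute the indices cyclically and shrink the domain so
that $e_1(\theta)$ has no zeros. Then $(\lambda,\theta)$ is a
submersion. The field $\partial=e_1/e_1(\theta)$ annihilates $\lambda$
and $\lambda'$, and acts as $\partial/\partial\theta$ on functions of
$(\lambda,\theta)$. Put $G=\theta'/\lambda'$ and $v_i=w_i/\lambda'$.
By \eqref{xode} and \eqref{tang},
\begin{equation}\label{v}
(2\lambda-x_i)v_i=1-G\,\partial x_i,\qquad
\partial v_j=\frac{v_1-v_j}{x_1-x_j}\,\partial x_j\quad(j=2,3).
\end{equation}
We shall also use
\begin{equation}\label{trig}
\begin{aligned}
\sqrt3\,\partial x_2&=x_3-x_1=2\sqrt3\sin(\theta-\tfrac\pi3)\ne0,\\
\sqrt3\,\partial x_3&=x_1-x_2=2\sqrt3\sin(\theta+\tfrac\pi3)\ne0 .
\end{aligned}
\end{equation}
Apply $\partial$ to the first equation of \eqref{v} with
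$i=j\in\{2,3\}$, and divide by $\partial x_j$. This gives
\begin{align*}
\partial G
&=v_j-(2\lambda-x_j)\frac{v_1-v_j}{x_1-x_j}
-G\,\frac{\partial^2x_j}{\partial x_j}\\
&=v_j-v_1+G\,\partial\log\Big|\frac{x_1-x_j}{\partial x_j}\Big| ,
\end{align*}
because $(2\lambda-x_j)(v_1-v_j)=(x_1-x_j)v_1-G\,\partial(x_1-x_j)$
by \eqref{v}. By \eqref{trig}, the logarithmic derivative is $q$ for
$j=2$ and $-q$ for $j=3$, where
\[
q=\cot(\theta+\tfrac\pi3)-\cot(\theta-\tfrac\pi3)
=\frac{2\sqrt3\sin\theta}{\sin3\theta}=\frac{x_3-x_2}{\sin3\theta}\ne0 .
\]
The difference and the sum of the two equations are
\begin{equation}\label{two}
2qG=v_3-v_2,\qquad 2\,\partial G=v_2+v_3-2v_1 .
\end{equation}
Inserting $v_i=(1-G\,\partial x_i)/(2\lambda-x_i)$ in the first of
these, we find
\[
G\big[2q(2\lambda-x_2)(2\lambda-x_3)+(2\lambda-x_2)\partial x_3
-(2\lambda-x_3)\partial x_2\big]=x_3-x_2\ne0 .
\]
Thus $G$ and the $v_i$ are rational functions of $\lambda$ whose
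coefficients are smooth in $\theta$. Their expansions at
$\lambda=\infty$ are
\[
G=\frac{\sin3\theta}{8\lambda^2}+O(\lambda^{-3}),\qquad
v_i=\frac1{2\lambda}+\frac{x_i}{4\lambda^2}+O(\lambda^{-3}).
\]
The second equation of \eqref{two} holds on an open set of the
$(\lambda,\theta)$-plane. For each $\theta$ in an interval it is
therefore an identity between rational functions of $\lambda$.
Comparing the coefficients of $\lambda^{-2}$, we get
$\cos3\theta=-2\cos\theta$ on that interval, which is absurd.
\end{proof}

\begin{lemma}\label{algebraic}
At each point, at least one of the following equations holds:
\begin{gather}
(2\rho+3\lambda-\lambda^3)(\rho-3\lambda)
+c\,(4\lambda^2+\lambda\rho+c-3)=0,\label{A}\\
(\rho-3\lambda)(\rho^2-2\lambda^2)=(2c-1)\rho+(3-2c)\lambda .\label{B}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $(i,j,k)$ is a permutation of $(1,2,3)$, and sums run
over the three cyclic permutations. Put $h=h_{123}$ and
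$p_k=(x_k-x_i)(x_k-x_j)$. By \eqref{codazzi} and the last two lemmas,
the connection $D$ of a level set of $\lambda$ is given by
$D_{e_i}e_i=0$ and $D_{e_i}e_j=\omega_{ij}^ke_k$, where
$\omega_{ij}^k=h/(x_j-x_k)$. Its sectional curvatures are therefore
\begin{equation}\label{cartan}
K_{ij}=-\omega_{ij}^k\omega_{jk}^i
-(\omega_{ij}^k-\omega_{ji}^k)\omega_{kj}^i=\frac{2h^2}{p_k}.
\end{equation}
Also $\sum x_ix_i'=0$ by \eqref{circle}, so \eqref{xode} yields
\begin{equation}\label{first}
\sum x_i(x_i-2\lambda)w_i=0 .
\end{equation}

\textbf{Case 1.} $h=0$ at the point. Then $w_iw_j=-(\mu_i\mu_j+c)$,
and
\begin{align*}
w_1w_2w_3\,w_i&=(\mu_i\mu_j+c)(\mu_i\mu_k+c)\\
&=\mu_1\mu_2\mu_3\,(x_i-\lambda)-c\,(x_i-\lambda)(x_i+2\lambda)+c^2 .
\end{align*}
Here $\mu_1\mu_2\mu_3=2\rho+3\lambda-\lambda^3$ by \eqref{cubic}.
Multiplying \eqref{first} by $w_1w_2w_3/6$ and inserting the power
sums $0,6,6\rho,18$ of the $x_i$, we obtain \eqref{A}.

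\textbf{Case 2.} $h\ne0$ at the point. The vector
$(1/p_1,1/p_2,1/p_3)$ is normal to the plane spanned by $(1,1,1)$ and
$(x_1,x_2,x_3)$. So \eqref{cartan} gives, on the whole domain,
\begin{equation}\label{cartan2}
\sum K_{ij}=0,\qquad \sum x_kK_{ij}=0 .
\end{equation}
Differentiating the first identity by means of \eqref{K}, and using it
once more, we get $\sum w_kK_{ij}=0$. As $h\ne0$, the vector
$(w_1,w_2,w_3)$ lies in the same plane, say $w_i=\alpha x_i+\beta$.
Now \eqref{first} gives $\beta=\alpha(2\lambda-\rho)$, and
\[
K_{ij}=(1+\alpha^2)x_ix_j+(\lambda-\alpha\beta)x_k
+\beta^2+\lambda^2+c .
\]
The two identities \eqref{cartan2} become
\[
\alpha^2\big((2\lambda-\rho)^2-1\big)=1-c-\lambda^2,\qquad
2\alpha^2(\lambda-\rho)=\lambda+\rho .
\]
Multiply the first by $2(\lambda-\rho)$ and substitute the second.
The result is \eqref{B}.
\end{proof}

To recognize the rotational hypersurfaces we use, as in \cite{FHYZ},
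the criterion of do Carmo and Dajczer \cite[Theorem 4.2]{dCD}:
\emph{if $n\ge3$ and the principal curvatures of
$M^n\to N^{n+1}(c)$ are $\nu,\mu,\dots,\mu$, where $\mu\ne0$,
$\nu\ne\mu$ and $\nu$ is a function of $\mu$, then $M^n$ is contained
in a rotational hypersurface.}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1: $R=12c$.} Suppose that $\kappa>0$, and normalize as
above. By Lemma \ref{algebraic} and continuity, one of \eqref{A} and
\eqref{B} holds identically on an arc of a gradient line. On that arc
$\rho$ is algebraic in $\lambda$, and by \eqref{cubic} so are the
$\mu_i$. Continue them to infinity.

If \eqref{B} holds, then $\rho/\lambda$ tends to $3$ or to
$\pm\sqrt2$. Equation \eqref{A} has the form
\[
2\rho^2-\big(\lambda^3+O(\lambda)\big)\rho+3\lambda^4+O(\lambda^2)=0,
\]
so it forces $\rho\sim\lambda^3/2$ or $\rho\sim3\lambda$. In every
case, then, $2\rho\sim\lambda^3$ or $2\rho\sim b^3\lambda$ with
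$b\ne0$. Since $|\rho|\to\infty$, the three roots $x_i$ of
$t^3-3t=2\rho$ are asymptotic to the three cube roots of $2\rho$.
After renumbering, $x_j\sim\zeta^j\lambda$ for all $j$, or
$x_j\sim\zeta^jb\lambda^{1/3}$ for all $j$. Both contradict
Lemma \ref{key}. Hence $\kappa=0$, and \eqref{circle} shows that
$\mu_1=\mu_2=\mu_3=-\lambda$ on $U$.

\textbf{Step 2: from $U$ to $M$.} Let $V$ be the interior of
$M\setminus U$. On $\{\lambda\ne0\}$ consider the smooth function
\[
C=\frac1\lambda\Big(c+\lambda^2
+\frac{|\grad\lambda|^2}{4\lambda^2}\Big).
\]
On an adapted domain we have $\lambda\ne0$ and $C=E_1/\lambda$. There
$e_i(C)=0$ by Lemma \ref{structure} and $C'=0$ by \eqref{E}. Clearly
$C$ is also locally constant on $V\cap\{\lambda\ne0\}$. By density,
$C$ is constant on each component $\Omega$ of $\{\lambda\ne0\}$, and
on $\Omega$
\[
|\grad\lambda|^2=\Phi(\lambda):=4\lambda^2(C\lambda-\lambda^2-c).
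\]
In particular $|\grad\log|\lambda||^2\le C^2-4c$. So $\lambda$ cannot
tend to zero along a path of finite length in $\Omega$, and it follows
that $\Omega=M$.

Suppose that $V\ne\emptyset$. Then $V$ has a boundary point $p$, and
$p\in\overline U$. The gradient and the Hessian of $\lambda$ vanish at
$p$, while $2\Hess\lambda(e_0,e_0)=\dot\Phi(\lambda)$ on $U$. Thus
$\lambda(p)\ne0$ is a double root of $\Phi$, and
$\Phi=-4\lambda^2(\lambda-\lambda(p))^2\le0$. This contradicts
$U\ne\emptyset$.

Hence $U$ is dense. The principal curvatures are
$\lambda,-\lambda,-\lambda,-\lambda$ on all of $M$, with
$\lambda=-2H\ne0$, and the criterion of do Carmo and Dajczer finishes
the proof.
\end{proof}

\section{A final remark}

The converse of Theorem \ref{T2}, checked in \cite{FHYZ} with a
parametrization, can be read from \eqref{codazzi}, which holds in any
smooth principal frame. Let $M^4\to N^5(c)$ have principal curvatures
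$\mu_0=\lambda\ne0$ and $\mu_1=\mu_2=\mu_3=-\lambda$. Then
$\lambda=-2H$, and $(\trace A)^2=\trace A^2$ gives $R=12c$. For
$i\ne j$ we have $-e_i(\lambda)=h_{ijj}=h_{jij}=0$. So $\grad H$ lies
in the $\lambda$-eigenspace, which is \eqref{bicons}. In
$\mathbb R^5$, non-CMC examples are the hypersurfaces
\[
\{(t,Y)\in\mathbb R\times\mathbb R^4:\ |Y|=a\cosh(t/a)\},\qquad a>0;
\]
see \cite[Remark 10.16]{MORS}.

\end{document}
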